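# A Hopf Bifurcation Theorem for Differential Equations with Slowly Fading Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Hopf bifurcation theorem, with exchange of stability, for equations in Hilbert spaces whose memory need not fade exponentially. It covers fractional systems of mixed orders with delays, as well as integro-differential and neutral equations with power-law kernels. Although there is no spectral gap, every small solution converges either to the equilibrium or, up to a change of time, to a unique bifurcating cycle. Examples show that the cycle need not have an asymptotic phase and that decay of the kernel alone is not enough.

**Mathematics subject classification:** 34K18, 34K37, 34K40, 45M10, 45M15

**Contents.** 1 Introduction · 2 Functions of the Time Derivative · 3 Basic Bifurcation Theory · 4 Phase and Memory · 5 Applications

## 1 Introduction

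Consider a delay differential equation
$$\dot u(t)=F(u_t,\mu),\qquad u_t(\theta)=u(t+\theta),$$
with a real parameter $\mu$ and $F(0,\mu)=0$. The onset of oscillations is described by the following classical result.

**Theorem 1.1** ([5, Chapter X]). *Let the delay be bounded and let $F$ be smooth. Suppose that at $\mu=0$ the only characteristic roots in the closed right half-plane are a simple pair $\pm i\omega_0\ne0$, that this pair crosses to the right with positive speed, and that the first Lyapunov coefficient is negative. Then for small $\mu>0$ there is a small periodic orbit, which is exponentially stable with asymptotic phase.*

The proof uses a gap between the critical roots and the rest of the spectrum. For exponentially fading memory the gap persists and the theory extends [6, 15]. There is no gap for

- Caputo systems $D^\alpha u=F(u,\mu)$ with $0<\alpha<1$,
- fractional systems of mixed orders, possibly with delays or diffusion,
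- integro-differential and neutral equations with kernels such as $(1+s)^{-1-\alpha}$.

Here the characteristic function has a branch point at the origin, and the centre manifold and Floquet theorems do not apply.

Kalauch, Picard, Siegmund, Trostorff and Waurick [12] obtained a common solution theory for equations with memory by working on the whole real line. They treat delays, convolutions and fractional integrals as functions of the time derivative; see also [7]. They suggest that this point of view could simplify the analysis of stability and bifurcation. We carry out such an analysis for the Hopf bifurcation.

Without a gap, the theory of hyperbolic equilibria is available; see [8] and, for Caputo systems, [3, 4]. Branches of periodic solutions on the whole line can also be constructed [18]. What has been missing is the behaviour of the other solutions. In the fractional literature a Hopf bifurcation is commonly inferred from a crossing of roots and from simulations, as in [1]. Yet Caputo initial value problems have no nonconstant periodic solutions [13, 19]. Linear stability of periodic solutions on the whole line is studied in [9]. We know of no proof, even for planar Caputo systems, that solutions approach the bifurcating cycle. For parabolic equations, Hopf bifurcation without a gap was treated in [2].

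Our main result, Theorem 3.2, determines the limit behaviour of all small solutions, in a neighbourhood independent of $\mu$. A simple system shows what form it must take. For $u\in\mathbb C$ and $w\in\mathbb R$ let
$$\dot u=(i+\mu+iw-|u|^2)u,\qquad D^\alpha w=-w.\tag{1.1}$$
Then $w(t)\sim w(0)t^{-\alpha}/\Gamma(1-\alpha)$. For $\mu>0$ and $u(0)w(0)\neq0$ the solution approaches the circle $|u|^2=\mu$, $w=0$, but
$$\arg u(t)-t\sim w(0)\,t^{1-\alpha}/\Gamma(2-\alpha).$$
Thus the phase drifts without bound, and only its derivative can be controlled. The same device is used for periodic wave trains [10]. Our key estimate, Lemma 4.1, bounds the effect of a change of time on the memory term by this derivative, even if the kernel has no first moment.

Section 2 introduces the admissible kernels. Section 3 states the theorem and derives an amplitude equation by Lyapunov–Schmidt reduction and averaging. Section 4 treats the phase and completes the proof. Section 5 contains applications and a counterexample.

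Throughout, $X$ and $Y$ are real Hilbert spaces, complexified when needed, and $\mathbb C_+=\{\operatorname{Re}\lambda\ge0\}$. Functions are strongly Borel measurable, and $\|\cdot\|$ is the supremum norm on $\mathbb R$.

## 2 Functions of the Time Derivative

A *kernel* is an operator-valued measure $m$ on $[0,\infty)$ consisting of a norm-summable family of atoms and a Bochner integrable density. We write $|m|$ for its variation, $\|m\|$ for its total variation, and
$$(m*u)(t)=\int m(ds)\,u(t-s),\qquad \hat m(\lambda)=\int e^{-\lambda s}m(ds).$$
In the language of [12], $m*$ is the function $\hat m$ of the time derivative. We identify $m$ with $\hat m$.

**Definition 2.1.** Let $\alpha\in[0,1)$ and $\beta(\lambda)=\lambda/(1+\lambda)$. The class $\mathcal M^\alpha$ consists of the kernels with $|m|((s,\infty))=O(s^{-\alpha})$. The class $\mathcal A^\alpha$ consists of those with $\beta^j\hat m^{(j)}\in\mathcal M^\alpha$ for all $j\ge0$.

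For $\alpha=0$ no rate of decay is required. Both classes are invariant under rescaling of time.

**Example 2.2.** The following kernels belong to $\mathcal A^\alpha$.

(a) Kernels with finite moments of all orders, such as delays.

(b) Smooth densities $k$ with $s^jk^{(j)}\in\mathcal M^\alpha$ for all $j$, such as $(1+s)^{-1-\alpha}$ for $\alpha>0$. Indeed, $\lambda^j\hat k^{(j)}$ is the transform of $(-\partial_s)^j(s^jk)$.

(c) $\hat k=(\lambda^{\alpha'}+1+B)^{-1}$, where $0<\alpha'\le1$, $\alpha'\geq\alpha$, and $B\ge0$ is selfadjoint. The density $s^{\alpha'-1}E_{\alpha',\alpha'}(-s^{\alpha'}(1+B))$ is dominated in norm by the one for $B=0$, whose tail is $E_{\alpha'}(-s^{\alpha'})=O(s^{-\alpha'})$. Here $E$ denotes the Mittag-Leffler functions. Further, $\beta^j\hat k^{(j)}$ is a linear combination of the terms $(1+\lambda)^{-j}\lambda^{l\alpha'}\hat k^{l+1}$, $l\le j$. Finally $\lambda^{\alpha'}/(1+\lambda)\in\mathcal M^\alpha$: for $\alpha'<1$ its density is $O(s^{-\alpha'})$ at zero and $O(s^{-1-\alpha'})$ at infinity.

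We use the operator-valued Paley–Wiener lemma [16, Chapter 0]: if $k$ is Bochner integrable and $I+\hat k(\lambda)$ is invertible for all $\lambda\in\mathbb C_+$, then $(I+\hat k)^{-1}-I$ is the transform of a Bochner integrable function on $[0,\infty)$. The next lemma is in the spirit of [11, 17].

**Lemma 2.3.**

*(a) $\mathcal A^\alpha$ is closed under sums and convolutions. A kernel $m$ belongs to it if and only if, for every $j\geq0$, the kernel with transform $\beta^j\hat m$ lies in $\mathcal M^\alpha_j:=\{n:(1+s)^jn\in\mathcal M^\alpha\}$. In particular $\hat m$ is smooth on $\mathbb C_+\setminus\{0\}$.*

*(b) If $m\in\mathcal A^\alpha$ and $\hat m(i)=0$, then $\hat m/(\lambda-i)$ lies in $\mathcal A^\alpha$ and has no atoms. The same holds at $-i$.*

*(c) Let $m\in\mathcal A^\alpha$. If $\hat m(\lambda)$ is invertible on $\mathbb C_+$ and the atomic part of $m$ is invertible in $\mathcal M^0$, then $\hat m^{-1}\in\mathcal A^\alpha$.*

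*Proof.* (a) The classes $\mathcal M^\alpha_j$ are closed under convolution, so the first claim follows from Leibniz' rule. We have $n\in\mathcal M_j^\alpha$ if and only if $\hat n,\hat n^{(j)}\in\mathcal M^\alpha$. Moreover
$$(\beta^j\hat m)^{(j)}=\beta^j\hat m^{(j)}+\sum_{l<j}c_{jl}\,\beta^l\hat m^{(l)},$$
where the $c_{jl}$ are polynomials in $(1+\lambda)^{-1}$.(b) If $n\in\mathcal M^\alpha_{j+1}$ and $\hat n(i)=0$, then $\hat n/(\lambda-i)$ has the density $-\int_{s>t}e^{i(t-s)}n(ds)$, which lies in $\mathcal M_j^\alpha$. Now use (a) and
$$\frac{\beta^j\hat m}{\lambda-i}=\frac{1+i}{i}\,\frac{\beta^{j+1}\hat m}{\lambda-i}-\frac{\beta^j\hat m}{i(1+\lambda)}.$$

(c) Factor out the atomic part. The Paley–Wiener lemma then gives an inverse $n\in\mathcal M^0$. Let $n_0$ be its restriction to an interval so long that $v=I-n_0*m$ has $\|v\|\le1/2$. Then $v\in\mathcal M^\alpha$, $n=\sum_l v^{*l}*n_0$, and
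$$|v^{*l}|((s,\infty))\le l\,2^{1-l}\,|v|((s/l,\infty)).$$
Hence $n\in\mathcal M^\alpha$. Finally, $\beta^j\hat n^{(j)}$ is a polynomial in $\hat n$ and the $\beta^l\hat m^{(l)}$. ∎

## 3 Basic Bifurcation Theory

We study
$$x=K*f(x,\mu)+h\qquad\text{on }\mathbb R.\tag{3.1}$$
Here $f:X\times\mathbb R\to Y$ is $C^4$ near the origin, $f(0,\mu)=0$, and $K$ is a real $L(Y,X)$-valued kernel with no atom at $0$. The bounded function $h$ carries the initial data. Put $A=D_xf(0,0)$ and $\Delta=I-\hat KA$. We assume:

**(H1)** $K\in\mathcal A^\alpha$ for some $\alpha\in[0,1)$, and the atomic part of $\Delta$ is invertible in $\mathcal M^0$.

**(H2)** For some $\omega_0>0$, $\Delta(\lambda)$ is invertible on $\mathbb C_+\setminus\{\pm i\omega_0\}$. The operator $\Delta(i\omega_0)$ is Fredholm of index zero with null space $\mathbb C\phi$. There is a functional $\psi_0$ with $\psi_0\Delta(i\omega_0)=0$ and $\psi_0\Delta'(i\omega_0)\phi=1$.

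The condition on atoms is the usual stability of the difference operator of a neutral equation; it is void if $K$ has no atoms. In finite dimensions, (H2) says that $\det\Delta$ has two simple zeros $\pm i\omega_0$ and no others in $\mathbb C_+$.

Let $\psi=\psi_0\hat K(i\omega_0)$, $R=\Delta^{-1}\hat K$ and $f_j=D_x^jf(0,0)$. Define
$$\begin{aligned}\gamma&=\psi\,\partial_\mu D_xf(0,0)\phi,\\ c&=\psi\Big[f_2\big(\phi,R(0)f_2(\phi,\bar\phi)\big)+\tfrac12f_2\big(\bar\phi,R(2i\omega_0)f_2(\phi,\phi)\big)+\tfrac12f_3(\phi,\phi,\bar\phi)\Big].\end{aligned}\tag{3.2}$$

**(H3)** $\operatorname{Re}\gamma>0$ and $\operatorname{Re}c\ne0$.

Only small solutions matter. We therefore modify $g=f-Ax$ outside a small ball so that it has a small global Lipschitz constant.

Let $x_*$ be a bounded solution for $h=0$, and let $h$ vanish for $t<0$. Then (3.1) has exactly one locally bounded solution equal to $x_*$ for $t<0$. This follows from the contraction argument of [12] in the norm $\sup e^{-\rho t}|x(t)-x_*(t)|$, because $\int e^{-\rho s}|K|(ds)\to0$ as $\rho\to\infty$. We call it the *perturbation of $x_*$ by $h$*.

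**Definition 3.1.** The solution $x_*$ is *stable* if its perturbations $x$ admit Lipschitz functions $\sigma$ with $\|x-x_*\circ\sigma\|+\|\dot\sigma-1\|\to0$ as $\|h\|\to0$.

**Theorem 3.2.** *Assume (H1)–(H3). There are $\mu_0,\delta_0,\delta_1,C>0$ such that the following holds for $|\mu|\le\mu_0$.*

*(a) If $\mu\operatorname{Re}c<0$, then (3.1) with $h=0$ has a periodic solution $p(t)=2\operatorname{Re}(r_*\phi e^{i\omega t})+O(\mu)$, where*
$$r_*^2=-\mu\operatorname{Re}\gamma/\operatorname{Re}c+o(\mu),\qquad \omega=\omega_0+\mu\operatorname{Im}\gamma+r_*^2\operatorname{Im}c+o(\mu).$$

*(b) Let $x$ solve (3.1) with $\|x\|\le\delta_0$ and $h(t)\to0$ as $t\to\infty$. Then either $x(t)\to0$, or $\mu\operatorname{Re}c<0$ and there is a Lipschitz function $\sigma$ with*
$$|x(t)-p(\sigma(t))|+|\dot\sigma(t)-1|\to0.$$
*If $h(t)=O(t^{-\alpha})$, this expression is $O(t^{-\alpha})$. For $h=0$, the only nonzero periodic solutions with $\|x\|\le\delta_0$ are the translates of $p$.*

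*(c) Let $\operatorname{Re}c<0$. For $\|h\|\le\delta_1$, the perturbation of $0$ by $h$ satisfies*
$$\|x\|\le C\big(\max\{\mu,0\}^{1/2}+\|h\|^{1/3}\big)\le\delta_0 .$$
*For $\mu\le0$, zero is stable. For $\mu>0$, the cycle $p$ is stable, and there are a continuous real-linear map $\ell_\mu$ onto $\mathbb C$ and constants $\delta_\mu,C_\mu>0$ with the following property. If $\|h\|,\|\tilde h\|\le\delta_\mu$ and the perturbations of $0$ by $h$ and $\tilde h$ both tend to zero, then*
$$|\ell_\mu(h-\tilde h)|\le C_\mu(\|h\|+\|\tilde h\|)\,\|h-\tilde h\|.\tag{3.3}$$

*(d) Let $\operatorname{Re}c>0$ and $\mu<0$. Then zero is stable and $p$ is not.*

By (3.3), the data near $0$ whose solutions return to the equilibrium lie in a Lipschitz graph of codimension two. Only this last assertion of (c) uses a neighbourhood that depends on $\mu$. Part (a) is of classical type [18]; the new content is (b)–(d). The degenerate case $\operatorname{Re}c=0$ is not treated.

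By rescaling $t$, $\mu$ and $\phi$ we assume from now on that
$$\omega_0=1,\qquad\operatorname{Re}\gamma=1,\qquad\operatorname{Re}c=\varsigma\in\{\pm1\}.$$
We put $\varepsilon=|\mu|^{1/2}$ and suppress $\mu$ in $g$. Constants $C$ do not depend on $\mu$ or on the solution.

**Lemma 3.3.** *There are real kernels $Q_0,Q\in\mathcal A^\alpha$ such that a bounded function $x$ solves (3.1) if and only if, for some bounded Lipschitz function $z$ with values in $\mathbb C$,*
$$\dot z=iz+\psi g(x)+h_1,\qquad x=2\operatorname{Re}(\phi z)+Q*g(x)+h_2,\tag{3.4}$$
*where $h_1=\psi_0h$ and $h_2=Q_0*h$. The function $z$ is unique and has the form*
$$z=W_0*x-W_1*g(x)\tag{3.5}$$
*with integrable $W_0,W_1$. The same holds on intervals $(-\infty,T]$.*

*Proof.* Let $\Pi_1$ be a projection onto $\mathbb C\phi$, and put $T_1=I+\frac{1+i}{\lambda-i}\Pi_1$. By Lemma 2.3(b), $\Delta T_1$ lies in $\mathcal A^\alpha$ and has the same atoms as $\Delta$. Its value at $i$ is $\Delta(i)+(1+i)\Delta'(i)\Pi_1$, which is invertible by (H2).

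Elsewhere on $\mathbb C_+$ the factor $T_1$ is invertible, so the product still has a simple root at $-i$. A second factor $T_2=I+\frac{1-i}{\lambda+i}\Pi_2$ removes that root. By Lemma 2.3(c), $(\Delta T_1T_2)^{-1}\in\mathcal A^\alpha$. Expanding $T_1T_2$ in partial fractions and using Lemma 2.3(b), we get
$$\Delta^{-1}=\frac{\phi\psi_0}{\lambda-i}+\frac{\bar\phi\bar\psi_0}{\lambda+i}+\hat Q_0,\qquad Q_0\in\mathcal A^\alpha .$$
The residues are determined by the normalization in (H2).

Define kernels in $\mathcal A^\alpha$ by
$$\hat W_0=\frac{\psi_0\Delta}{\lambda-i},\quad\hat W_1=\frac{\psi_0(\hat K-\hat K(i))}{\lambda-i},\quad\hat W_2=\frac{\Delta\phi}{\lambda-i},\quad Q=Q_0*K+2\operatorname{Re}(\phi W_1).$$
Then
$$R=\frac{\phi\psi}{\lambda-i}+\frac{\bar\phi\bar\psi}{\lambda+i}+\hat Q.\tag{3.6}$$

Equation (3.1) reads $\Delta*x=K*g(x)+h$. Given a solution, define $z$ by (3.5). Differentiation gives the first equation in (3.4), and the identity $I=2\operatorname{Re}(\phi W_0)+Q_0*\Delta$ gives the second. Conversely, apply $\Delta*$ to the second equation and use $\Delta*(\phi z)=W_2*(\dot z-iz)$. This gives (3.1).

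Two choices of $z$ differ by $\zeta e^{it}$ with $\operatorname{Re}(\phi\zeta e^{it})\equiv0$, so they agree. All kernels are causal, which gives the last claim. ∎

In the rest of this section, $[v]$ denotes either $\sup_{t\le T}|v(t)|$, with $T\le\infty$, or $\limsup_{t\to\infty}|v(t)|$. Since $g$ has a small Lipschitz constant, (3.4) yields
$$[x]\le C_0([z]+[h]).\tag{3.7}$$

**Lemma 3.4.** *For $|\omega-1|\le1/4$ and small $\mu$ there are functions $Z,N$ with values in $\mathbb C$ and $P$ with values in $X$, defined for small $\zeta\in\mathbb C$ and vanishing at $\zeta=0$. They are $C^4$ in $(\zeta,\mu)$, uniformly in $\omega$, and continuous in $(\zeta,\omega)$. With $G=g\circ P$ and $V(\zeta)=N(\zeta)-i(\omega-1)\zeta$ they satisfy*
$$\begin{aligned}P(\zeta)&=2\operatorname{Re}(\phi Z(\zeta))+\int Q(ds)\,G(\zeta e^{-i\omega s}),\\ DZ(\zeta)(i\omega\zeta)&=iZ(\zeta)+\psi G(\zeta)-V(\zeta).\end{aligned}\tag{3.8}$$
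*Moreover $DZ-I$ and $DG$ are $O(|\zeta|+|\mu|)$, $N(e^{i\theta}\zeta)=e^{i\theta}N(\zeta)$, and*
$$D_\zeta\big(N(\zeta)-\gamma\mu\zeta-c_\omega|\zeta|^2\zeta\big)=O(\mu^2+|\zeta|^3).\tag{3.9}$$
*Here $c_\omega$ is given by (3.2) with $R(2i\omega)$ in place of $R(2i)$.*

*Proof.* On continuous $2\pi$-periodic functions with Fourier coefficients $v_k$, define
$$S_\omega v=\sum_{k\ne1}\frac{v_k\,e^{ik\theta}}{i(k\omega-1)},\qquad (Q_\omega v)(\theta)=\int Q(ds)\,v(\theta-\omega s).$$
These operators are uniformly bounded and strongly continuous in $\omega$. By the uniform contraction principle, the equations
$$\mathbf z=\zeta e^{i\theta}+S_\omega\psi g(\mathbf x),\qquad \mathbf x=2\operatorname{Re}(\phi\mathbf z)+Q_\omega g(\mathbf x)$$
have a unique small solution, with the stated regularity. Put $Z(\zeta)=\mathbf z(0)$, $P(\zeta)=\mathbf x(0)$ and $N(\zeta)=(\psi g(\mathbf x))_1$.

By uniqueness, $\mathbf z(\theta)=Z(\zeta e^{i\theta})$ and $\mathbf x(\theta)=P(\zeta e^{i\theta})$, and $N$ is equivariant. Evaluating $\mathbf x$ and $\omega\mathbf z'-i\mathbf z$ at $\theta=0$ gives (3.8). The bounds on $DZ$ and $DG$ follow from $D_xg=O(|x|+|\mu|)$.

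By equivariance, the cubic Taylor polynomial of $N$ contains only $\mu\zeta$, $\mu^2\zeta$ and $|\zeta|^2\zeta$. The coefficient of $\mu\zeta$ is $\gamma$. For $\mu=0$, (3.6) gives
$$\mathbf x=2\operatorname{Re}(\zeta\phi e^{i\theta})+|\zeta|^2R(0)f_2(\phi,\bar\phi)+\operatorname{Re}\big(\zeta^2R(2i\omega)f_2(\phi,\phi)e^{2i\theta}\big)+O(|\zeta|^3).$$
Inserting this into $N$ gives the coefficient $c_\omega$. ∎

*Proof of Theorem 3.2(a).* Let $\mu=-\varsigma\varepsilon^2$. Consider the rectangle $\varepsilon/2\le r\le2\varepsilon$, $|\omega-1|\le(|\gamma|+4|c|+1)\varepsilon^2$. On it,
$$V(r)/r=\gamma\mu+cr^2-i(\omega-1)+o(\varepsilon^2).$$
The real part has opposite signs on one pair of opposite sides, and the imaginary part on the other pair. By the Poincaré–Miranda theorem there is a zero $(r_*,\omega)$, and it has the stated asymptotics. By (3.8), $z=Z(r_*e^{i\omega t})$ and $p=P(r_*e^{i\omega t})$ solve (3.4) with $h=0$. ∎

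For an arbitrary small solution and a fixed $\omega$, put
$$a=Z^{-1}(z),\qquad b=\dot a-i\omega a,\qquad y=x-P(a),\qquad e=g(x)-G(a).$$
Subtracting (3.8) from (3.4) gives the exact equations
$$b=DZ(a)^{-1}\big(V(a)+\psi e+h_1\big),\qquad y=Q*e+J+h_2,\tag{3.10}$$
where
$$J(t)=\int Q(ds)\,\big[G(a(t-s))-G(a(t)e^{-i\omega s})\big].$$
Derivatives exist almost everywhere, and we use the first equation to define $b$ at every point. Note that
$$|a(t-s)-a(t)e^{-i\omega s}|\le\int_{t-s}^t|b|.\tag{3.11}$$
We write $q(L)=|Q|((L,\infty))$.

**Lemma 3.5.** *For every $\eta>0$ there is $\delta_*>0$ with the following property. Take $\omega=1$, let $|\mu|,|x|,|z|\le\delta_*$ on the interval considered, and put $r=|a|$, $\delta=[r]$. Then*
$$\dot r=r(\mu+\varsigma r^2)+\mathcal E,\qquad[\mathcal E]\le\eta(\delta^2+|\mu|)\delta+C[h].\tag{3.12}$$
*If $[\cdot]$ is $\|\cdot\|$ or the upper limit, then also*
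$$\delta\,|\mu+\varsigma\delta^2|\le[\mathcal E].\tag{3.13}$$

*Proof.* We have $|e|\le C(|a|+|y|+|\mu|)|y|$. Thus (3.10) gives $[y]\le2[J]+C[h]$. Split the integral $J$ at $s=L$. By (3.11), and by Fatou's lemma in the case of the upper limit,
$$[J]\le C(\delta+|\mu|)\big(L[b]+q(L)\delta\big).$$

Taking $L=0$ shows $[y]\le C\delta+C[h]$, and hence $[e]\le C(\delta+|\mu|)[J]+C[h]$. Taking $L=1/\delta_*$ then gives
$$[e]\le C\delta_*[b]+Cq(1/\delta_*)(\delta^2+|\mu|)\delta+C[h].$$
By (3.9) and (3.10), $[b]\le C(\delta^2+|\mu|)\delta+C[e]+C[h]$. For small $\delta_*$ it follows that
$$[b-\gamma\mu a-c|a|^2a]\le C\big(\delta_*+q(1/\delta_*)\big)(\delta^2+|\mu|)\delta+C[h].$$
Since $q(L)\to0$, this proves (3.12).

Suppose (3.13) fails. Then $\dot r$ has a fixed sign and is bounded away from zero whenever $r$ is near $\delta$ (and $t$ is large, in the case of the upper limit). Start at times where $r$ is close to $\delta$ and move forwards or backwards, according to this sign. Within a bounded time $r$ exceeds $\delta$ by a fixed amount, a contradiction. ∎

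## 4 Phase and Memory

### 4.1 Changes of Time

Lemma 3.5 will confine solutions to a thin annulus. To identify their limit we must compare the memory term along two different time scales.

**Lemma 4.1.** *There is a nonnegative density $\kappa\in\mathcal M^\alpha$ with the following property. Let $|\omega-1|\le1/4$, let $v$ be $2\pi$-periodic and $C^1$, and let $\dot\chi=\omega+\nu$ with $\nu$ bounded. Then*
$$\Big|\int Q(ds)\,\big[v(\chi(t-s))-v(\chi(t)-\omega s)\big]\Big|\le C\|v'\|\,(\kappa*|\nu|)(t).$$

*Proof.* Write $Q=Q_1+Q_2$ with $\hat Q_1=\beta\hat Q$ and $\hat Q_2=\hat Q/(1+\lambda)$. Then $Q_1$ is the distributional derivative of the density $Q_2$, and $Q_1\in\mathcal M_1^\alpha$ by Lemma 2.3(a).

Let $\bar v$ be the mean of $v$, and let $v_1$ be periodic with $\omega v_1'=v-\bar v$. Then
$$v\circ\chi=\bar v+\tfrac{d}{dt}(v_1\circ\chi)-\nu\,v_1'\circ\chi.$$
Consequently
$$Q*(v\circ\chi)=Q_1*\big((v+v_1)\circ\chi\big)+\hat Q(0)\bar v-Q_2*(\nu\,v_1'\circ\chi).$$
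Evaluate at $t$ and subtract the same identity for the affine function $t'\mapsto\chi(t)+\omega(t'-t)$. The constant term cancels. Since
$$|\chi(t-s)-\chi(t)+\omega s|\le\int_{t-s}^t|\nu|,$$
the claim holds with $\kappa(s)=|Q_1|((s,\infty))+|Q_2(s)|$. ∎

Now let $\mu=-\varsigma\varepsilon^2$, and use Lemma 3.4 with the frequency $\omega$ of $p$. Thus $V(r_*)=0$. Consider a bounded solution with
$$\big||z(t)|-\varepsilon\big|\le\eta_1\varepsilon,\qquad|x(t)|\le3C_0\varepsilon\qquad(t\ge0).\tag{4.1}$$
For $t\ge0$ write $a=(r_*+\varrho)e^{i\chi}$, $\nu=\dot\chi-\omega$ and $\sigma=\chi/\omega$. Then $b=e^{i\chi}(\dot\varrho+i|a|\nu)$.

For $t<0$ we redefine $a(t)=a(0)e^{i\omega t}$ and $b=y=e=0$. Equations (3.10) remain true for $t\ge0$ if $h_2$ is replaced by
$$\tilde h_2(t)=h_2(t)+\int_{s>t}Q(ds)\big[g(x(t-s))-G(a(t-s))\big]=h_2(t)+O(q(t)).$$
For a perturbation of $p$ we have $\varrho(0)=0$ and $\tilde h_2=h_2$.

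In the next lemma, $[v]$ denotes either the upper limit or $\sup_{t\ge0}|v(t)|/w(t)$, where
$$w(t)=\max\big\{w_0,\,(1+\varepsilon^2\max\{t,0\})^{-\alpha}\big\},\qquad0<w_0\le1.$$
All estimates are uniform in $w_0$, and $o(1)$ refers to $\mu\to0$. Put $H=[h_1]+[\tilde h_2]$.

**Lemma 4.2.** *If $\eta_1$ and $|\mu|$ are small enough, then (4.1) implies*
$$\dot\varrho=2\varsigma\varepsilon^2\varrho+\operatorname{Re}(e^{-i\chi}h_1)+\mathcal E_1,\qquad[\mathcal E_1]\le(C\eta_1+o(1))\varepsilon^2[\varrho]+C\varepsilon H,\tag{4.2}$$
*and*
$$[\varrho]+[x-p\circ\sigma]+[\dot\sigma-1]\le C\big(|\varrho(0)|+\varepsilon^{-2}H\big).\tag{4.3}$$
*For the upper limit, the term $|\varrho(0)|$ can be omitted.*

*Proof.* We first record that, for positive measures $m\le|Q|+\kappa$ and bounded functions $v$ with $|v(t)|\le|v(0)|$ for $t<0$,
$$[m*|v|]\le(2\|m\|+o(1))[v].\tag{4.4}$$
This is clear for the upper limit and for $\alpha=0$. Otherwise, $w(t-s)\le2w(t)$ for $s\le(t+\varepsilon^{-2})/2$, and the remaining values of $s$ carry mass at most $C\varepsilon^{2\alpha}w(t)$.

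Let $J_0$ be defined like $J$, with $r_*e^{i\chi}$ in place of $a$. Apply Lemma 4.1 to $v(\theta)=G(r_*e^{i\theta})$, for which $\|v'\|\le C\varepsilon^2$. Since $\varepsilon|\nu|\le C|b|$, we obtain $[J_0]\le C\varepsilon[b]$.

By (3.11), the expressions in square brackets in $J$ and $J_0$ are each at most $C\varepsilon\int_{t-s}^t|b|$. Their difference is also at most $C\varepsilon(|\varrho(t)|+|\varrho(t-s)|)$. Use the first bound for $s\le1/\varepsilon$ and the second for $s>1/\varepsilon$. With (4.4) this gives
$$[J]\le C[b]+o(\varepsilon)[\varrho].$$

Next, $|e|\le C\varepsilon|y|$ by (4.1), and $|V(a)|\le C\varepsilon^2|\varrho|$ by (3.9). Hence (3.10) yields
$$[y]\le2[J]+2H,\qquad[b]\le C\varepsilon^2[\varrho]+C\varepsilon[y]+CH.$$
All these quantities are finite, so we can combine the three inequalities:
$$[b]\le C\varepsilon^2[\varrho]+CH,\qquad[y]\le o(\varepsilon)[\varrho]+CH.\tag{4.5}$$

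The radial part of (3.10) is
$$\dot\varrho=\operatorname{Re}V(r_*+\varrho)+\operatorname{Re}(e^{-i\chi}h_1)+O\big(\varepsilon^3|\varrho|+\varepsilon|h_1|+\varepsilon|y|\big).$$
Between $r_*$ and $r_*+\varrho$, (3.9) gives
$$\operatorname{Re}V'(r)=\mu+3\varsigma r^2+o(\varepsilon^2)=\varsigma\varepsilon^2(2+O(\eta_1)+o(1)).$$
Together with (4.5), this proves (4.2).

Integrate (4.2) from $0$ if $\varsigma=-1$, and from $+\infty$ if $\varsigma=1$. The weight is nonincreasing and satisfies $w(t-s)\le e^{\varepsilon^2s}w(t)$. Hence
$$[\varrho]\le|\varrho(0)|+\varepsilon^{-2}\big([h_1]+[\mathcal E_1]\big),$$
without the first term for the upper limit. For small $\eta_1$ and $\mu$ the contribution of $[\varrho]$ on the right can be absorbed. Now (4.3) follows from (4.5), since $|x-p\circ\sigma|\le|y|+C|\varrho|$ and $|\nu|\le C|b|/\varepsilon$. ∎

### 4.2 Proof of Theorem 3.2(b)–(d)

Fix a small $\eta_1$ and put $\eta=\min\{1/50,\eta_1/6\}$. By (3.5), we can choose $\delta_0$ so that Lemma 3.5 applies whenever $\|x\|\le\delta_0$ and $\mu$ is small. The symbols $r$ and $\delta$ refer to that lemma. Note that $|z|=r(1+O(r+|\mu|))$.

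We use the following observation repeatedly. Suppose $\varsigma\mu<0$, $\delta\le\frac32\varepsilon$ and $C[h]\le\eta\varepsilon^3$. Then
$$[\mathcal E]\le6\eta\varepsilon^3,\qquad\text{whereas}\qquad|r(\mu+\varsigma r^2)|>8\eta\varepsilon^3\ \text{ at }r=(1\pm5\eta)\varepsilon.\tag{4.6}$$
So each of these two levels can be crossed in one direction only, which for $\varsigma=-1$ is towards $\varepsilon$. For the upper limit this applies at large times.

**Part (b).** Use the upper limit, so that $[h]=0$. If $\delta=0$, then $x\to0$ by (3.7). Otherwise (3.12) and (3.13) give
$$|\mu+\varsigma\delta^2|\le\eta(\delta^2+|\mu|).$$
This forces $\varsigma\mu<0$ and $|\delta-\varepsilon|\le2\eta\varepsilon$.

The upper limit of $r$ lies above $(1-5\eta)\varepsilon$, and at large times this level can be crossed in only one direction. Hence eventually $|r-\varepsilon|\le5\eta\varepsilon$. By (3.7), condition (4.1) holds after a translation of time. Lemma 4.2 for the upper limit now proves the convergence.

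If $h=O(t^{-\alpha})$, then $h_1$ and $\tilde h_2$ are $O(t^{-\alpha})$, because $Q_0,Q\in\mathcal M^\alpha$. So $H$ stays bounded as $w_0\to0$, and (4.3) gives the rate.

If $h=0$ and $x\neq0$ has period $T$, then $x(t)=\lim_np(\sigma(nT)+t)$. Thus $x$ is a translate of $p$.

**Part (c): bounds and stability.** Let $\varsigma=-1$ and let $x$ be a perturbation of $0$. Suppose $r$ first reaches a small level $\delta$ at time $T$, where $\delta^2\ge2\mu$ and $\delta^3>4C\|h\|$. By (3.7), Lemma 3.5 applies on $(-\infty,T]$. It gives $\dot r<0$ just before $T$, which is impossible. Therefore
$$\|r\|\le\max\big\{(2\max\{\mu,0\})^{1/2},\ (4C\|h\|)^{1/3}\big\}.\tag{4.7}$$
With (3.7), this proves the bound on $x$ and the stability of zero for $\mu\le0$.

Let $\mu>0$ and let $x$ be a perturbation of $p$ with $C\|h\|\le\eta\varepsilon^3$. By (4.6), applied up to a first exit time, $r$ stays in the interval $|r-\varepsilon|\le5\eta\varepsilon$. So (4.1) holds. Inequality (4.3) with $w_0=1$ gives
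$$\|x-p\circ\sigma\|+\|\dot\sigma-1\|\le C\|h\|/\mu .$$

**Part (c): the exceptional data.** Keep $\mu>0$ fixed. For any small solution with $\|r\|\le(1-5\eta)\varepsilon$, (3.12) and (3.13) give $7\eta\varepsilon^2\|r\|\le C\|h\|$. Thus
$$\|x\|\le C_\mu\|h\|.\tag{4.8}$$
This applies to every perturbation of $0$ by a small $h$ that tends to zero. Indeed, by (4.6) and (4.7), $r$ could not return from the level $(1-5\eta)\varepsilon$.

Put $A_\mu=D_xf(0,\mu)$, and let $v$ be a bounded solution of $v=K*A_\mu v+h'$. Then $\theta v$ solves (3.1) with forcing $\theta h'+O(\theta^2)$. Letting $\theta\to0$ in (4.8) gives $\|v\|\le C_\mu\|h'\|$.

Now let $x,\tilde x$ be perturbations of $0$ as in the theorem. Their difference $v$ solves this linear equation with
$$\|h'-(h-\tilde h)\|\le C(\|x\|+\|\tilde x\|)\|v\|.$$
For small $\delta_\mu$ we conclude that $\|v\|\le2C_\mu\|h-\tilde h\|$.

Extend $\hat K$ as a $C^1$ function across the imaginary axis near $i$. By (H2) and the implicit function theorem, there are $\lambda_\mu=i+\gamma\mu+o(\mu)$ and $\psi_\mu$ near $\psi_0$ with
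$$\psi_\mu\big(I-\hat K(\lambda_\mu)A_\mu\big)=0.$$
Since $\operatorname{Re}\lambda_\mu>0$, the functional $\ell_\mu(h)=\psi_\mu\hat h(\lambda_\mu)$ is bounded. It maps onto $\mathbb C$ because $\lambda_\mu$ is not real. The Laplace transform of the equation for $v$ gives $\ell_\mu(h')=0$, and (3.3) follows.

**Part (d).** Let $\varsigma=1$ and $\mu<0$. A perturbation of $0$ cannot reach a level $r=\delta\le\varepsilon/2$ with $\varepsilon^2\delta>2C\|h\|$, by the first-time argument above. So zero is stable.

Suppose that $p$ were stable. Identify real functionals with vectors, and perturb $p$ by
$$h(t)=\theta\operatorname{Re}(e^{-i\omega t}\psi_0)\ \text{ for }0\le t\le\varepsilon^{-2},\qquad h(t)=0\ \text{ otherwise}.$$
By stability and (3.5), condition (4.1) holds for small $\theta>0$. Lemma 4.2 with $w_0=1$ gives $\|\varrho\|+\|\nu\|\le C\theta\varepsilon^{-2}$. On $[0,\varepsilon^{-2}]$ we therefore have
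$$\operatorname{Re}(e^{-i\chi}h_1)=\theta\,|\operatorname{Re}(e^{-i\omega t}\psi_0)|^2+O(\theta^2\varepsilon^{-4}).$$
Since $\varrho$ is bounded and $\varrho(0)=0$, (4.2) yields
$$0=\int_0^\infty e^{-2\varepsilon^2t}\big(\operatorname{Re}(e^{-i\chi}h_1)+\mathcal E_1\big)\,dt\ \ge\ \theta\varepsilon^{-2}\big(c_0-C\eta_1-o(1)-C\theta\varepsilon^{-4}\big),$$
where $c_0>0$ depends only on $\psi_0$. This is a contradiction if $\eta_1$, then $\mu$, and then $\theta$ are small enough. ∎

## 5 Applications

### 5.1 Initial Value Problems for Fractional Equations

Consider the Caputo system
$$D^{\alpha_j}u_j(t)=F_j\big(u(t-\tau_0),\dots,u(t-\tau_n),\mu\big),\qquad j=1,\dots,d,\quad t>0.\tag{5.1}$$
Here $0<\alpha_j\le1$, $\alpha=\min\alpha_j<1$, $0=\tau_0<\dots<\tau_n$, and $F$ is $C^4$ with $F(0,\mu)=0$. Let $A_l$ be the partial derivatives of $F$ at the origin, and put
$$\Lambda(\lambda)=\operatorname{diag}(\lambda^{\alpha_j})-\sum_lA_le^{-\lambda\tau_l},\qquad \mathsf T(\lambda)=(e^{-\lambda\tau_l}I)_{l=0}^n .$$
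Suppose that $\pm i\omega_0$ are simple zeros of $\det\Lambda$ and are its only zeros in $\mathbb C_+$. Choose right and left null vectors $\phi_0,\psi$ of $\Lambda(i\omega_0)$ with $\psi\Lambda'(i\omega_0)\phi_0=1$. Define $\gamma$ and $c$ by (3.2), with $f=F$, $\phi=\mathsf T(i\omega_0)\phi_0$ and $R=\mathsf T\Lambda^{-1}$.

**Corollary 5.1.** *Let $\operatorname{Re}\gamma>0>\operatorname{Re}c$. There is $\delta>0$ such that, for $|\mu|\le\delta$, every continuous initial function of norm at most $\delta$ gives a global solution of (5.1).*

*(a) For $\mu\le0$, zero is stable and all these solutions tend to it.*

*(b) For $\mu>0$, the system with lower terminal $-\infty$ has a unique small nonzero periodic solution $p$, up to translation. Each of the solutions above either tends to zero or satisfies*
$$u(t)=p(\sigma(t))+O(t^{-\alpha}),\qquad\sigma(t)=t+O(t^{1-\alpha}).$$

*(c) Suppose there are no delays, and fix $\mu>0$. Then the second alternative holds for almost every $u(0)$ near $0$. If $d=2$ and $\alpha_1=\alpha_2$, it holds for every $u(0)\ne0$ near $0$.*

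*Proof.* Let $\hat k=\operatorname{diag}(1+\lambda^{\alpha_j})^{-1}$. By variation of constants, (5.1) is equivalent to
$$u(t)=\operatorname{diag}\big(E_{\alpha_j}(-t^{\alpha_j})\big)u(0)+\int_0^tk(t-s)\,(u+F)(s)\,ds.$$
Put $x(t)=(u(t-\tau_l))_l$ for $t\ge0$ and $x(t)=0$ for $t<0$. Then (3.1) holds with $\hat K=\mathsf T\hat k$ and $f(x,\mu)=x_0+F(x,\mu)$. The function $h$ is bounded by a multiple of the norm of the initial function and is $O(t^{-\alpha})$.

Hypothesis (H1) follows from Example 2.2. Further, $\det\Delta=\det\hat k\,\det\Lambda$ and $\Delta^{-1}\hat K=\mathsf T\Lambda^{-1}$. So Theorem 3.2 gives (a) and (b).

Without delays, $\ell_\mu(h)=\psi_\mu\hat k(\lambda_\mu)\operatorname{diag}(\lambda_\mu^{\alpha_j-1})u(0)$ is a nonzero linear function of $u(0)$. By (3.3), the exceptional initial values lie in a Lipschitz graph over its null space. For $d=2$ and equal orders, $\psi_\mu$ is a left eigenvector of a real matrix for a nonreal eigenvalue, so this null space is $\{0\}$. ∎

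System (1.1) shows that both exponents in (b) are optimal. If a single delay is the bifurcation parameter, rescaling time moves it into $F$.

By Example 2.2(c), the same reduction gives (H1) when $D^{\alpha_j}$ is replaced by $D^{\alpha_j}+B_j$ with selfadjoint operators $B_j\ge0$. Theorem 3.2 thus also applies to time-fractional reaction–diffusion systems, on any Hilbert space where the reaction term is $C^4$ and (H2), (H3) hold.

**Example 5.2.** Consider $D^\alpha u(t)=-(a_0+\mu)\tanh u(t-1)$, where $a_0=\omega_0^\alpha$ and $\omega_0=\pi(1-\alpha/2)$. A zero of $\Lambda=\lambda^\alpha+a_0e^{-\lambda}$ in $\mathbb C_+$ satisfies $|\lambda|\le\omega_0$ and $\alpha\arg\lambda+\operatorname{Im}\lambda\equiv\pi\pmod{2\pi}$. This forces $\lambda=\pm i\omega_0$. With $\phi_0=1$ we find
$$\gamma=\frac1{a_0(1-i\alpha/\omega_0)},\qquad c=-a_0\gamma.$$
So for every $\alpha\in(0,1)$ a stable cycle bifurcates, with amplitude asymptotic to $2(\mu/a_0)^{1/2}$.

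### 5.2 Integro-Differential and Neutral Equations

Let $k\in\mathcal A^\alpha$ have no atom at $0$, and consider
$$\dot u(t)=F\big(u(t),\,\dot u(t-\tau),\,(k*\Phi(u))(t),\,\mu\big).$$
This equation takes the form (3.1) with $x=(u,\dot u(\cdot-\tau),k*\Phi(u))$ and
$$f(x,\mu)=\begin{pmatrix}x_1+F(x,\mu)\\ \Phi(x_1)\end{pmatrix},\qquad\hat K=\begin{pmatrix}(1+\lambda)^{-1}&0\\ \beta(\lambda)e^{-\lambda\tau}&0\\0&\hat k\end{pmatrix}.$$
Here $K\in\mathcal A^\alpha$. A history for which $u$ and $\dot u$ are uniformly small produces a small $h$ that tends to zero and is $O(t^{-\alpha})$. Hence Theorem 3.2 applies as soon as the conditions on $\Delta$, $\gamma$ and $c$ hold.

Finally, we show that $\mathcal A^\alpha$ cannot be replaced by $\mathcal M^\alpha$ in (H1). The mechanism resembles the external cavity modes of a laser [14].

**Example 5.3.** Let $0<\alpha<1$ and $k(s)=\frac\alpha2(1+s)^{-1-\alpha}$. For complex $u$ consider
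$$\dot u=(i+\mu-|u|^2)u-\bar u\int_0^\infty e^{2is}k(s)\,u(t-s)^2\,ds.$$
Written as above, it has $K\in\mathcal M^\alpha$ and $\det\Delta=(\lambda^2+1)/(1+\lambda)^2$. Hypotheses (H2) and (H3) hold, with $\operatorname{Re}c<0$.

Put $\mathsf C(\xi)+i\mathsf S(\xi)=\int_0^\infty k(s)e^{2i\xi s}ds$. The function $u=re^{i(1+\xi)t}$ with $r>0$ is a solution if and only if
$$r^2(1+\mathsf C(\xi))=\mu,\qquad\xi(1+\mathsf C(\xi))=\mu\,\mathsf S(\xi).$$
We have $|\mathsf C|,|\mathsf S|\le1/2$, and $\xi^{-\alpha}\mathsf S(\xi)$ has a positive limit as $\xi\downarrow0$. Hence, for every $\mu>0$, the second equation has a root $\xi\in(0,\mu]$, as well as the roots $-\xi$ and $0$. There are thus at least three distinct cycles of amplitude $O(\sqrt\mu)$, and Theorem 3.2(b) fails.

## References

[1] M.-S. Abdelouahab, N.-E. Hamri, J. Wang, Hopf bifurcation and chaos in fractional-order modified hybrid optical system, *Nonlinear Dynam.* 69 (2012).

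[2] T. Brand, M. Kunze, G. Schneider, T. Seelbach, Hopf bifurcation and exchange of stability in diffusive media, *Arch. Ration. Mech. Anal.* 171 (2004).

[3] N. D. Cong, T. S. Doan, S. Siegmund, H. T. Tuan, Linearized asymptotic stability for fractional differential equations, *Electron. J. Qual. Theory Differ. Equ.* (2016), No. 39.

[4] N. D. Cong, T. S. Doan, S. Siegmund, H. T. Tuan, On stable manifolds for fractional differential equations in high-dimensional spaces, *Nonlinear Dynam.* 86 (2016).

[5] O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel, H.-O. Walther, *Delay Equations*, Springer, 1995.

[6] O. Diekmann, M. Gyllenberg, Equations with infinite delay: blending the abstract and the concrete, *J. Differential Equations* 252 (2012).

[7] K. Diethelm, K. Kitzing, R. Picard, S. Siegmund, S. Trostorff, M. Waurick, A Hilbert space approach to fractional differential equations, *J. Dynam. Differential Equations* 34 (2022).

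[8] G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[9] P.-E. Haacker et al., Hill-type stability analysis of periodic solutions of fractional-order differential equations, preprint, 2025.

[10] M. A. Johnson, K. Zumbrun, Nonlinear stability of spatially-periodic traveling-wave solutions of systems of reaction-diffusion equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 28 (2011).

[11] G. S. Jordan, O. J. Staffans, R. L. Wheeler, Local analyticity in weighted $L^1$-spaces and applications to stability problems for Volterra equations, *Trans. Amer. Math. Soc.* 274 (1982).

[12] A. Kalauch, R. Picard, S. Siegmund, S. Trostorff, M. Waurick, A Hilbert space perspective on ordinary differential equations with memory term, *J. Dynam. Differential Equations* 26 (2014).

[13] E. Kaslik, S. Sivasundaram, Non-existence of periodic solutions in fractional-order dynamical systems and a remarkable difference between integer and fractional-order derivatives of periodic functions, *Nonlinear Anal. Real World Appl.* 13 (2012).

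[14] R. Lang, K. Kobayashi, External optical feedback effects on semiconductor injection laser properties, *IEEE J. Quantum Electron.* 16 (1980).

[15] Z. Liu, P. Magal, Functional differential equation with infinite delay in a space of exponentially bounded and uniformly continuous functions, arXiv:1811.12014.

[16] J. Prüss, *Evolutionary Integral Equations and Applications*, Birkhäuser, 1993.

[17] D. F. Shea, S. Wainger, Variants of the Wiener–Lévy theorem, with applications to stability problems for some Volterra integral equations, *Amer. J. Math.* 97 (1975).

[18] O. J. Staffans, Hopf bifurcation of functional and functional differential equations with infinite delay, *J. Differential Equations* 70 (1987).

[19] M. S. Tavazoei, M. Haeri, A proof for non existence of periodic solutions in time invariant fractional order systems, *Automatica* 45 (2009).
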